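\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\m}{\widehat{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Ensemble-Size Thresholds for the Long-Time Accuracy\\ of Ensemble Kalman Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

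\begin{abstract}
Ensemble Kalman filters track a partially observed dynamical system with a small number $N$ of model runs. Sanz-Alonso and Waniorek proved that, under a squeezing condition, the square-root filter with random additive inflation has long-time error of the order of the observation noise $\eps$ if $N\ge 6k$, where $k$ is the number of observed components. This paper determines how many particles are needed. For fixed inflation, the conclusion holds for all such systems if and only if $N\ge k+2$. The worst-case error has order $\eps\log(1/\eps)$ when $N=k+1$, and the error does not vanish with $\eps$ when $N\le k$. If the inflation is a large multiple of $\eps^2$, then $k+1$ particles always suffice, and we find the exact threshold for smaller ensembles in terms of the Lipschitz and squeezing constants. In particular, two particles suffice for the Lorenz models and the two-dimensional Navier--Stokes equations when observations are frequent. We also obtain improved guarantees for filters with surrogate dynamics.
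\end{abstract}

\section{Introduction}
A filter combines a dynamical model with a stream of incomplete, noisy data in order to estimate the current state of a system. The ensemble Kalman filter \cite{Evensen} does so with $N$ particles, whose sample covariance decides how each new observation corrects the forecast. Every particle costs one model run per assimilation cycle, so $N$ is kept small in practice, often far smaller than the number $k$ of observed components. The correction has rank at most $N-1$. It is therefore natural to ask how small $N$ can be before the filter loses the signal.

Sanz-Alonso and Waniorek \cite{SW} gave a sufficient condition for a class of partially observed nonlinear systems that includes the Lorenz and Navier--Stokes equations. They perturb each forecast by Gaussian noise of sufficiently large variance $a$ in the observed directions, and they prove that the long-time error is $O(\eps)$ for observation noise of size $\eps$, provided that $N\ge6k$. We study the same algorithm under the same assumptions, for every $N\ge 2$. Our starting point is that, for large $a/\eps^2$, the analysis step acts as a projection onto a random subspace of the observation space, drawn afresh in each cycle. The filter need not correct all observed directions at once. It is enough that the error contracts on average over this subspace. We show that the resulting conditions on $N$ cannot be improved.

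\subsection{Related work}
\paragraph{Filter accuracy.}
Squeezing estimates were used in \cite{HOT} to synchronize the Lorenz-63 and Navier--Stokes equations from discrete-time data, and in \cite{SS,LSSS} to treat noisy observations. Accuracy of ensemble filters with complete observations is proved in \cite{KLS,TS}. Partial observations are treated in \cite{BB} for the Navier--Stokes equations in continuous time, and in \cite{Takeda} for the perturbed-observation filter applied to Lorenz-96. The additive inflation in \cite{KLS,BB,Takeda} is a deterministic matrix added to the covariance, so the rank of the gain is not limited by $N$. The closest work is \cite{SW}, where the gain is computed from the ensemble alone. The condition $N\ge 6k$ enters there through an eigenvalue bound of Mourtada \cite{Mourtada}, and \cite[Remark 2.3]{SW} suggests that $N\ge k$ should suffice if the inflation is made deterministic. We reuse the bound on the ensemble spread from \cite{SW}, but not the comparison with a mean-field filter.

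\paragraph{Ensemble size.}
For linear models, time-uniform guarantees are available with $N$ governed by an effective dimension \cite{MT}, by the unstable dimension and the effective rank of the initial covariance \cite{CSW}, or by the state dimension \cite{DNR}. Gonz\'alez-Tokman and Hunt \cite{GH} relate the ensemble size to the unstable dimension for uniformly hyperbolic systems. Takeda and Miyoshi \cite{TM} give numerical evidence that the minimal size is one more than the number of positive Lyapunov exponents. The last two works concern ensembles that align with the unstable directions. Random inflation works by another mechanism, and Theorem~\ref{th:flows} shows that the unstable dimension is not a lower bound for it.

\paragraph{Random projections and random recursions.}
Contraction in expectation under random projections is the basis of the randomized Kaczmarz and sketch-and-project methods \cite{SV,GR}. Our condition \eqref{eq:Lambda} is a nonlinear version of their convergence criterion. A related effect occurs in nudging, where a small observation window suffices if it moves quickly \cite{BBJ}. Our lower bounds rest on the fact, going back to Kesten \cite{Kesten}, that a random affine recursion can have heavy tails even when its typical trajectories contract.

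\subsection{Main contributions and outline}
\begin{itemize}
\item Section~\ref{sec:main} states the results. Theorem~\ref{th:main} bounds the long-time error for every $N\ge2$ under an averaged squeezing condition, which is automatic for $N\ge k+1$. Theorem~\ref{th:flows} verifies it with $N=2$ for frequently observed flows. Theorems~\ref{th:fixed} and \ref{th:threshold} are matching converses, and Theorem~\ref{th:tuned} shows that tuning the inflation can save at most $o(k)$ particles. Theorem~\ref{th:surrogate} covers surrogate models.
\item Section~\ref{sec:upper} proves the upper bounds.
\item Section~\ref{sec:lower} proves the lower bounds.
\item Section~\ref{sec:conclusions} lists the questions that remain open.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Long-time accuracy with small ensembles}

\subsubsection{Set-up}
Let $(\Hs,\|\cdot\|)$ be a real separable Hilbert space. The signal and the observations are
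\[
u_j=\Psi(u_{j-1}),\qquad y_j=Hu_j+\eps\eta_j,\qquad j\ge1,
\]
with $u_0\in\Hs$ unknown. The operator $H:\Hs\to\R^k$ satisfies $HH^*=I_k$, and $P:=H^*H$. The $\eta_j$ are independent and centered, with positive definite covariance $R$. We fix $p\ge1$ such that $\sup_j\E|\eta_j|^p<\infty$, which is no restriction if $p\le2$. Given an invertible $k\times k$ matrix $M$, let
\[
V(u):=\bigl(\|(I-P)u\|^2+|MHu|^2\bigr)^{1/2}.
\]
The choice $M=\sqrt{1+\beta}\,I_k$ gives the norm of \cite{SW}. We speak of the \emph{isotropic case} when both $M$ and $R$ are multiples of the identity. The following is \cite[Assumption 2.1]{SW}.

\begin{assumption}\label{as:main}
A ball $\B=\{\|u\|\le r\}$ is absorbing and forward invariant for $\Psi$. There are $L\ge1$ and $\alpha\in(0,1)$ such that, for all $u,v\in\B$,
\[
V^2\bigl(\Psi(u)-\Psi(v)\bigr)\le LV^2(u-v),\qquad
V^2\bigl((I-P)(\Psi(u)-\Psi(v))\bigr)\le\alpha V^2(u-v).
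\]
\end{assumption}

\subsubsection{Square-root ensemble Kalman filter}
Let $N\ge2$, $n:=N-1$ and $a>0$. Let $P_\B$ be the nearest-point projection onto $\B$ in the norm $V$; it is $1$-Lipschitz for $V$. The filter starts from any ensemble $\{u_0^{(i)}\}_{i=1}^N$ independent of all the noise, and repeats two steps.
\begin{enumerate}
\item \textbf{Prediction.} Draw $\xi_j^{(i)}\sim\Nc(0,aP)$, independently of each other and of everything else, and set
\[
v_j^{(i)}=\Psi\bigl(P_\B u_{j-1}^{(i)}\bigr)+\xi_j^{(i)},\qquad 1\le i\le N.
\]
Let $\widehat\mu_j$ and $\widehat\Sigma_j$ be the sample mean and covariance of these points.
\item \textbf{Analysis.} Set $K_j=\widehat\Sigma_jH^*(H\widehat\Sigma_jH^*+\eps^2R)^{-1}$. By any measurable rule (see \cite{Tippett} for examples), choose $\{u_j^{(i)}\}_{i=1}^N$ with sample mean and covariance
\[
\m_j=\widehat\mu_j+K_j(y_j-H\widehat\mu_j),\qquad \widehat C_j=(I-K_jH)\widehat\Sigma_j .
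\]
\end{enumerate}
This is the algorithm of \cite{SW}, with the gain as it is used in the proofs there. We normalize sample covariances by $1/n$; normalizing $\widehat\Sigma_j$ by $1/N$ only changes constants. We write
\[
\theta:=a/\eps^2,\qquad \Err_p:=\limsup_{j\to\infty}\bigl(\E\|\m_j-u_j\|^p\bigr)^{1/p}.
\]

Let $G$ be a $k\times n$ matrix with independent standard Gaussian entries, and let $\Pi$ be the projection onto its range that is orthogonal for the inner product $x^TR^{-1}y$. Thus
\[
\Pi=G(G^TR^{-1}G)^{-1}G^TR^{-1}\quad\text{if }n<k,\qquad \Pi=I_k\quad\text{if }n\ge k .
\]
Define the \emph{averaged squeezing constant}
\begin{equation}\label{eq:Lambda}
\Lambda_p:=\sup_{u\ne v\in\B}\frac{\bigl(\E\,V^p\bigl((I-H^*\Pi H)(\Psi(u)-\Psi(v))\bigr)\bigr)^{1/p}}{V(u-v)} .
\end{equation}
If $N\ge k+1$, then $H^*\Pi H=P$, so Assumption~\ref{as:main} already gives $\Lambda_p\le\sqrt\alpha<1$.

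\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{as:main} holds, $N\ge2$ and $\Lambda_p<1$. There are constants $\theta_0\ge3$ and $\mathsf C$ such that, whenever $a\ge\theta_0\eps^2$,
\[
\Err_p\le\mathsf C\,\eps\,\varphi(a/\eps^2),\qquad
\varphi(\theta):=\begin{cases}
1,& N>k+p,\\
(\log\theta)^{1/p},& N=k+p,\\
\theta^{(k+p-N)/(2p)},& k<N<k+p,\\
\theta^{1/2},& N\le k.
\end{cases}
\]
The constants do not depend on $\eps$, $a$, the initial data or the rule used in the analysis step. In particular, $\Err_p=O(\eps)$ if $a=\theta\eps^2$ for a fixed $\theta\ge\theta_0$.
\end{theorem}

For $p=1$ the next statement is \cite[Theorem 2.2]{SW}, with $6k$ replaced by $k+2$ and with no lower bound on the inflation.

\begin{corollary}\label{cor:fixed}
Suppose that Assumption~\ref{as:main} holds and $N>k+p$. For every $a>0$ there is a constant $\mathsf C$ such that $\Err_p\le\mathsf C\eps$ for all $\eps>0$.
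\end{corollary}

\subsubsection{Application to dissipative flows}
Let $\Psi$ be the time-$\Delta t$ map of a semiflow that has an absorbing, forward invariant ball $\B$. Suppose that there are $c_1,c_2>0$ such that the difference $w$ of any two trajectories in $\B$ satisfies
\begin{equation}\label{eq:flow}
\frac{d}{dt}\|w\|^2\le-c_1\|w\|^2+c_2\|Pw\|^2,\qquad \Bigl\|\frac{d}{dt}Pw\Bigr\|\le c_2\|w\|
\end{equation}
almost everywhere, with $\|w\|^2$ and $Pw$ absolutely continuous. In Subsection~\ref{ssec:flows} we check this for the three examples of \cite{SW}:
\begin{itemize}
\item Lorenz-63, with the first coordinate observed;
\item Lorenz-96, with every third coordinate unobserved;
\item the Navier--Stokes equations on the two-dimensional torus, in the $H^1$ norm, with sufficiently many low Fourier modes observed.
\end{itemize}

\begin{theorem}\label{th:flows}
Assume \eqref{eq:flow}, and let $M$ be a positive multiple of $R^{-1/2}$. There is $c>0$, depending only on $c_1,c_2,M,R$, such that Assumption~\ref{as:main} holds and $\Lambda_2<1$ whenever
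\[
\Delta t\le c\,\min\{1,(N-1)/k\}.
\]
Hence, if $\Delta t\le c/k$, the filter with $N=2$ and $a=\theta\eps^2$ has $\Err_2=O(\eps)$ for every sufficiently large $\theta$.
\end{theorem}

\subsection{Optimality of the ensemble size}
Fix $k,\alpha,L,M,R$, and let $\mathcal C$ be the class of all systems that satisfy Assumption~\ref{as:main} with these data. The lower bounds below hold for every noise law, initial ensemble and analysis rule allowed above. The first shows that $N\ge k+2$ is exactly the range in which the conclusion of \cite[Theorem 2.2]{SW} holds with fixed inflation.

\begin{theorem}\label{th:fixed}
Fix any $a>0$.
\begin{enumerate}
\item[(a)] If $N\le k$, then $\E\|\m_j-u_j\|\ge\sqrt{2a/(\pi N)}$ for every system and every $j\ge1$.
\item[(b)] If $N=k+1$, there are a linear system in $\mathcal C$ and $c>0$ such that $\Err_1\ge c\,\eps\log(1/\eps)$ for all small $\eps$.
\end{enumerate}
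\end{theorem}

We next let $a$ depend on $\eps$. On $\R^{k+1}$, with $H$ reading the first $k$ coordinates, define
\begin{equation}\label{eq:gamma}
\gamma_p:=\max\Bigl\{\bigl(\E\,V^p((I-H^*\Pi H)z)\bigr)^{1/p}:\ V^2(z)\le L,\ \|(I-P)z\|^2\le\alpha\Bigr\}.
\end{equation}
Replacing a vector $w\in\Hs$ by $(Hw,\|(I-P)w\|)$ shows that $\Lambda_p\le\gamma_p$ throughout $\mathcal C$. If $N\ge k+1$, then $\gamma_p=\sqrt\alpha$. In the isotropic case with $N\le k$, the matrix $\Pi$ is the orthogonal projection onto a uniformly random $n$-dimensional subspace. For a unit vector $\mathsf e$, the variable $B:=|(I-\Pi)\mathsf e|^2$ then has the law $\mathrm{Beta}(\frac{k-n}2,\frac n2)$. Since $0\le B\le1$, the maximum in \eqref{eq:gamma} is attained when both constraints are equalities, and
\begin{equation}\label{eq:beta}
\gamma_p^p=\E\bigl(\alpha+(L-\alpha)B\bigr)^{p/2},\qquad
\gamma_2<1\iff N-1>k\,\frac{L-1}{L-\alpha}.
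\end{equation}

\begin{theorem}\label{th:threshold}
The conclusion of Theorem~\ref{th:main} holds for every system in $\mathcal C$ if and only if $\gamma_p<1$. If $\gamma_p>1$, there are a system in $\mathcal C$, an exponent $q\in(0,p)$ and $c,\theta_1,\eps_1>0$ such that
\[
\Err_p\ge c\,\eps^{q/p}\qquad\text{for all }\eps\le\eps_1\text{ and all }a\ge\theta_1\eps^2 .
\]
\end{theorem}

Theorem~\ref{th:threshold} settles the large-inflation regime of \cite{SW}. One might hope to do better with moderate inflation, which lets the ensemble adapt to the dynamics. Call $(N,\theta)$ \emph{admissible} if the filter with $a=\theta\eps^2$ has $\Err_p=O(\eps)$ as $\eps\to0$ for every system in $\mathcal C$. Let $N_p^*$ be the least $N\ge2$ for which some $\theta>0$ is admissible.

\begin{theorem}\label{th:tuned}
Consider the isotropic case with $L>1$, and put $\rho_*:=(L-1)/(L-\alpha)$.
\begin{enumerate}
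\item[(a)] For fixed $\alpha,L,p$, we have $N_p^*/k\to\rho_*$ as $k\to\infty$.
\item[(b)] For every $k$, we have $k(L-1)/L\le N_2^*-1\le\lfloor k\rho_*\rfloor+1$. In particular, $N_2^*=k+1$ if $L>k$.
\item[(c)] For every $k$ and $N$, the pair $(N,\theta)$ is not admissible if $\theta$ is small enough.
\end{enumerate}
\end{theorem}

\subsection{Long-time accuracy with surrogate models}
Suppose now that the prediction step uses a measurable map $\Psi^s$ in place of $\Psi$, where
\begin{equation}\label{eq:surrogate}
\|P(\Psi^s(u)-\Psi(u))\|\le\kappa,\qquad \|(I-P)(\Psi^s(u)-\Psi(u))\|\le\delta,\qquad u\in\B .
\end{equation}

\begin{theorem}\label{th:surrogate}
Suppose that Assumption~\ref{as:main} and \eqref{eq:surrogate} hold, and that $N>k+p$. There are $\theta_0$ and $\mathsf C$, independent of $\eps,\delta,\kappa,a$ and $N$, such that
\[
\Err_p\le\mathsf C\,(\eps+\delta)\bigl(1+\kappa/\sqrt a\bigr)\qquad\text{whenever }a\ge\theta_0(\eps+\delta)^2 .
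\]
\end{theorem}

For $p=1$ this lowers the ensemble size in \cite[Theorem 2.8]{SW} from $6k$ to $k+2$, and it removes the Lipschitz assumption on the surrogate.

\section{Filter accuracy via random projections}\label{sec:upper}
Throughout the proofs, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\eps$ or $j$, and in this section they do not depend on $a$, $\delta$ or $\kappa$. We write $\Phi$ for the forecast map, which is $\Psi$ (with $\delta=\kappa=0$) except in Theorem~\ref{th:surrogate}. Let $\F_j$ be generated by the initial ensemble and all noise up to time $j$.

\subsection{Ensemble spread and Kalman gain}
Fix an $N\times n$ matrix $U$ whose columns are an orthonormal basis of $\mathbf 1^\perp$. Write $[\xi_j^{(1)},\dots,\xi_j^{(N)}]=\sqrt a\,H^*\Xi_j$, and set $G_j:=\Xi_jU$ and $g_j:=\Xi_j\mathbf 1/\sqrt N$. Then $G_j\in\R^{k\times n}$ and $g_j\in\R^k$ are standard Gaussian, and $G_j$, $g_j$, $\eta_j$, $\F_{j-1}$ are independent. With $\tau:=\sqrt{a/n}$, we have
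\[
\widehat\Sigma_j=X_jX_j^*,\qquad X_j=D_j+\tau H^*G_j,\qquad
D_j:=n^{-1/2}\bigl[\Phi(P_\B u_{j-1}^{(i)})\bigr]_{i=1}^N\,U,
\]
where $D_j:\R^n\to\Hs$ is $\F_{j-1}$-measurable. Put
\[
Y_j:=HX_j,\qquad Z_j:=(I-P)X_j=(I-P)D_j,\qquad S_j:=Y_jY_j^T+\eps^2R .
\]
Then $K_j=X_jY_j^TS_j^{-1}$, and substituting $Y_jY_j^T=S_j-\eps^2R$ gives
\begin{equation}\label{eq:identities}
K_j-H^*=Z_jY_j^TS_j^{-1}-\eps^2H^*RS_j^{-1},\qquad
H\widehat C_jH^*=\eps^2R-\eps^4RS_j^{-1}R .
\end{equation}
The error $e_j:=\m_j-u_j$ equals $(I-K_jH)(\widehat\mu_j-u_j)+\eps K_j\eta_j$. Therefore
\begin{equation}\label{eq:error}
e_j=(I-K_jH)(w_j+b_j)+\eps K_j\eta_j+\sqrt{a/N}\,(H^*-K_j)g_j,
\end{equation}
with the $\F_{j-1}$-measurable vectors
\[
w_j:=\Psi(P_\B\m_{j-1})-\Psi(u_{j-1}),\qquad
b_j:=\frac1N\sum_{i=1}^N\Phi\bigl(P_\B u_{j-1}^{(i)}\bigr)-\Psi(P_\B\m_{j-1}).
\]

The first lemma is a version of \cite[Lemmas 3.1 and 4.1]{SW}. Let $s_j^2:=\frac1n\sum_iV^2(u_j^{(i)}-\m_j)$.

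\begin{lemma}\label{lem:spread}
There are a constant $C_0=C_0(\alpha,L,M,R)$ and a deterministic time $j_0$ such that, for all $j\ge j_0$, we have $u_{j-1}\in\B$ and, almost surely,
\[
s_{j-1},\ \|Z_j\|,\ \|(I-P)b_j\|\le C_0(\eps+\delta),\qquad \|D_j\|,\ \|b_j\|\le C_0(\eps+\delta+\kappa).
\]
\end{lemma}

\begin{proof}
The mean of a sample minimizes the sum of squared distances to it. Centering the forecasts at $\Psi(P_\B\m_{j-1})$ instead, and using squeezing, we bound the Hilbert--Schmidt norm by
\[
\|Z_j\|_{HS}\le\min\bigl\{\sqrt\alpha\,s_{j-1},\,2\sqrt2\,r\bigr\}+\sqrt2\,\delta .
\]
We have $\widehat C_j\preceq\widehat\Sigma_j$, and $H\widehat C_jH^*\preceq\eps^2R$ by \eqref{eq:identities}. Hence
\[
s_j^2=\Tr\bigl((I-P)\widehat C_j(I-P)\bigr)+\Tr\bigl(MH\widehat C_jH^*M^T\bigr)\le\|Z_j\|_{HS}^2+\eps^2\Tr(MRM^T).
\]
So $s_1$ has a deterministic bound, and $s_j\le\sqrt\alpha\,s_{j-1}+C(\eps+\delta)$. This gives the claims for $s_{j-1}$ and $Z_j$. The Lipschitz bound, with the same centering, gives $\|D_j\|+\|b_j\|\le C(s_{j-1}+\delta+\kappa)$, and squeezing gives $\|(I-P)b_j\|\le s_{j-1}+\delta$. Finally, the signal enters $\B$ in finite time and stays there.
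\end{proof}

The next lemma uses a standard argument for shifted Gaussian matrices; compare \cite{SST} and the negative second moment identity in \cite{TV}. For $Y\in\R^{k\times n}$, let $\sigma(Y):=\lambda_{\min}(YY^T)^{1/2}$.

\begin{lemma}\label{lem:singular}
Let $d:=N-k\ge1$ and $Y=A+\tau G$, with $A$ deterministic. Then
\[
\Prob(\sigma(Y)\le t)\le C(t/\sqrt a)^d\qquad\text{for all }t>0,
\]
with $C=C(k,N)$. If $d>p$, then $\|\sigma(Y)^{-1}\|_{L^p}\le C/\sqrt a$, with $C=C(k,p)$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the distance from the $i$th row of $Y$ to the span of the other rows. The $i$th diagonal entry of $(YY^T)^{-1}$ is $\ell_i^{-2}$, so $\sigma(Y)^{-2}\le\sum_{i=1}^k\ell_i^{-2}$. Given the other rows, $\ell_i/\tau$ is the norm of a shifted standard Gaussian vector of dimension $n-(k-1)=d$. It therefore stochastically dominates a $\chi_d$ variable. Thus $\Prob(\sigma(Y)\le t)\le k\,\Prob(\chi_d\le\sqrt k\,t/\tau)$, which gives the first claim. Also
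\[
\|\sigma(Y)^{-1}\|_{L^p}\le k\,a^{-1/2}\sqrt{N-1}\,\|\chi_{N-k}^{-1}\|_{L^p}.
\]
The product of the last two factors is finite for $N-k>p$ and tends to $1$ as $N\to\infty$.
\end{proof}

For a deterministic $D:\R^n\to\Hs$, define $X,Y,Z,S,K$ from $(D,G)$ as above, and build $\Pi$ from the same $G$. Set
\[
\omega(\theta):=\sup_{\|D\|\le C_0\eps}\bigl(\E\|K-H^*\Pi\|^p\bigr)^{1/p}.
\]
By scaling, this depends on $(a,\eps)$ only through $\theta$.

\begin{lemma}\label{lem:gain}
For every $D$,
\begin{equation}\label{eq:gain}
\|K-H^*\|\le\bigl(\|Z\|+\eps\|R\|^{1/2}\bigr)\lambda_{\min}(S)^{-1/2}.
\end{equation}
In particular $\|K\|\le C$ if $\|D\|\le C_0\eps$. Moreover, $\omega(\theta)\to0$ as $\theta\to\infty$. If $N\ge k+1$, then $\omega(\theta)\le C\theta^{-1/2}\varphi(\theta)$ for $\theta\ge3$.
\end{lemma}

\begin{proof}
Both $Y^TS^{-1/2}$ and $\eps R^{1/2}S^{-1/2}$ have norm at most one, so \eqref{eq:identities} gives \eqref{eq:gain}. The bound on $\|K\|$ follows from $S\succeq\eps^2R$.

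Let $n\ge k$, so that $\Pi=I_k$. By \eqref{eq:gain}, $\|K-H^*\|\le C\min\{1,\eps/\sigma(Y)\}$. By Lemma~\ref{lem:singular},
\[
\E\min\{1,\eps/\sigma(Y)\}^p=\int_0^1px^{p-1}\,\Prob\bigl(\sigma(Y)<\eps/x\bigr)\,dx
\le\theta^{-p/2}+C\theta^{-d/2}\int_{\theta^{-1/2}}^1x^{p-1-d}\,dx .
\]
In each of the cases $d>p$, $d=p$ and $d<p$, the right-hand side is at most $C\theta^{-p/2}\varphi(\theta)^p$, which tends to zero.

Let $n<k$. Put $\tilde X=H^*G+D/\tau$ and $\tilde Y=H\tilde X$. The identity $Y^TS^{-1}=(\eps^2I+Y^TR^{-1}Y)^{-1}Y^TR^{-1}$ gives
\[
K=\tilde X\bigl((n/\theta)I+\tilde Y^TR^{-1}\tilde Y\bigr)^{-1}\tilde Y^TR^{-1},\qquad \|D/\tau\|\le C_0\sqrt{n/\theta}.
\]
Almost surely $G^TR^{-1}G$ is invertible, and then $K\to H^*\Pi$ as $\theta\to\infty$, uniformly in $D$. Since $\|K\|\le C$ and $\|\Pi\|^2\le\|R\|\|R^{-1}\|$, bounded convergence gives $\omega(\theta)\to0$.
\end{proof}

\subsection{Error bounds}

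\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $x_j:=\|V(e_j)\|_{L^p}$ and $j\ge j_0$. By Lemma~\ref{lem:spread}, we may apply Lemma~\ref{lem:gain} conditionally on $\F_{j-1}$. Since $\|w_j\|\le2r$ and $\|K_j\|\le C$, the identity \eqref{eq:error} gives
\begin{equation}\label{eq:apriori}
x_j\le C(r+\eps+\sqrt a).
\end{equation}
This holds for all $a$ and $\eps$, and it does not use $\Lambda_p<1$.

Let $\Pi_j$ be the projection built from $G_j$, and split
\[
(I-K_jH)w_j=(I-H^*\Pi_jH)w_j-(K_j-H^*\Pi_j)Hw_j .
\]
As $u_{j-1}\in\B$, we have $V(P_\B\m_{j-1}-u_{j-1})\le V(e_{j-1})$. Conditioning on $\F_{j-1}$, we obtain
\[
\bigl\|V((I-K_jH)w_j)\bigr\|_{L^p}\le\bigl(\Lambda_p+C\omega(\theta)\bigr)x_{j-1}.
\]
The terms of \eqref{eq:error} that contain $b_j$ and $\eta_j$ have $L^p$ norm at most $C\eps$. The last term has $L^p$ norm at most $C\sqrt a$. If $N\ge k+1$, independence of $g_j$ and $K_j$ improves this to $C\sqrt a\,\omega(\theta)$. In every case,
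\[
x_j\le\bigl(\Lambda_p+C\omega(\theta)\bigr)x_{j-1}+C\eps\varphi(\theta).
\]
Choose $\theta_0\ge 3$ so that $\Lambda_p+C\omega(\theta)\le(1+\Lambda_p)/2$ for $\theta\ge\theta_0$, and iterate from $x_{j_0}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
If $\eps^2\le a/\theta_0$, apply Theorem~\ref{th:main}. Otherwise $r+\sqrt a\le\sqrt{\theta_0}\,(1+r/\sqrt a)\,\eps$, and \eqref{eq:apriori} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surrogate}]
Put $\bar\eps=\eps+\delta$ and $\Delta_j=K_j-H^*$, and let $j\ge j_0$. By \eqref{eq:gain} and Lemma~\ref{lem:spread}, $\|\Delta_j\|\le C\bar\eps/\sigma(Y_j)$. Lemma~\ref{lem:singular} is uniform in the shift, so
\[
\E\bigl[\|\Delta_j\|^p\mid\F_{j-1}\bigr]^{1/p}\le C\bar\eps/\sqrt a ,
\]
with $C$ independent of $N$. Rewrite \eqref{eq:error} as
\[
e_j=(I-P)(w_j+b_j)+\eps H^*\eta_j+\Delta_j\bigl(\eps\eta_j-H(w_j+b_j)-\sqrt{a/N}\,g_j\bigr).
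\]
Then $x_j=\|V(e_j)\|_{L^p}$ is finite because $\|w_j\|\le2r$. Squeezing and Lemma~\ref{lem:spread} give
\[
x_j\le\Bigl(\sqrt\alpha+\frac{C\bar\eps}{\sqrt a}\Bigr)x_{j-1}+C\bar\eps+\frac{C\bar\eps}{\sqrt a}\bigl(\bar\eps+\kappa+\sqrt a\bigr).
\]
If $a/\bar\eps^2$ is large, the first coefficient is at most $(1+\sqrt\alpha)/2$, and the claim follows by iteration.
\end{proof}

\subsection{Frequently observed flows}\label{ssec:flows}

\begin{proof}[Proof of Theorem~\ref{th:flows}]
Let $\rho:=\min\{1,n/k\}/(\|R\|\|R^{-1}\|)$, and let $\Pi_0$ be the Euclidean projection onto $\ran G$. By the choice of $M$, the matrix $M\Pi M^{-1}$ is the Euclidean projection onto $\ran MG$. It dominates $M\Pi_0M/\|M\|^2$, which is positive semidefinite with the same range and norm at most one. Since $\E\Pi_0=\min\{1,n/k\}I$, we get $\E M\Pi M^{-1}\succeq\rho I$. Hence, for $w\in\Hs$,
\begin{equation}\label{eq:average}
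\E\,V^2\bigl((I-H^*\Pi H)w\bigr)\le\|(I-P)w\|^2+(1-\rho)V^2(Pw).
\end{equation}

Let $w(t)$ be the difference of two trajectories in $\B$, divided by a constant so that $V(w(0))=1$. Put $x=V^2(Pw(0))$ and $h=\Delta t\le1$. By \eqref{eq:flow}, $\|w(t)\|\le C$ and $V(Pw(t)-Pw(0))\le Ct$ for $t\le 1$. This gives the Lipschitz bound, and also
\[
V^2(Pw(h))\le(1+\rho/2)\,x+Ch^2/\rho .
\]
Subtracting $\frac d{dt}\|Pw\|^2$ in \eqref{eq:flow} and using Young's inequality, we get
\[
\frac d{dt}\|(I-P)w\|^2\le-c_1\|w\|^2+c_2\|Pw\|^2+2c_2\|Pw\|\|w\|
\le-\frac{c_1}2\|(I-P)w\|^2+C(x+t^2).
\]
Thus $\|(I-P)w(h)\|^2\le e^{-c_1h/2}(1-x)+Chx+Ch^3$. The right-hand side of \eqref{eq:average} at $w(h)$ is therefore at most
\[
e^{-c_1h/2}(1-x)+(1-\rho/2+Ch)\,x+Ch^2/\rho .
\]
If $h/\rho$ is small enough, the coefficients of $1-x$ and of $x$ are at most $1-c_1h/3$, and the last term is at most $c_1h/12$. So $\Lambda_2^2\le1-c_1h/4$, and squeezing holds with $\alpha=1-c_1h/4$.
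\end{proof}

We now verify \eqref{eq:flow} for the examples by the usual energy estimates; compare \cite{HOT,SS,LSSS}.

In the coordinates of \cite[Examples 2.4 and 2.5]{SW}, both Lorenz models read $\dot u+\mathsf Au+\mathsf B(u,u)=\mathsf F$. Here $\langle\mathsf Au,u\rangle\ge\|u\|^2$, and $\mathsf B$ is symmetric and bilinear with $\langle\mathsf B(u,u),u\rangle=0$. Any ball of radius $r>\|\mathsf F\|$ is absorbing and forward invariant. The difference $w=u-v$ solves $\dot w+\mathsf Aw+\mathsf B(u+v,w)=0$, which gives the second inequality in \eqref{eq:flow}. Every monomial of $\mathsf B(w,w)$ contains an observed coordinate, so $\|\mathsf B(w,w)\|\le C\|Pw\|\|w\|$. Polarization gives $2\langle\mathsf B(u+v,w),w\rangle=-\langle\mathsf B(w,w),u+v\rangle$. Hence
\[
\frac d{dt}\|w\|^2\le-2\|w\|^2+Cr\|Pw\|\|w\|\le-\|w\|^2+Cr^2\|Pw\|^2 .
\]

For the periodic Navier--Stokes equations with viscosity $\nu$, the norm is $\|w\|=|\nabla w|_{L^2}$, and there is an absorbing, forward invariant ball \cite{Robinson}. Let $P$ retain the Fourier modes on which $-\Delta\le\lambda$. The Agmon, Ladyzhenskaya and Poincar\'e inequalities give
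\[
\frac12\frac d{dt}\|w\|^2+\nu|\Delta w|_{L^2}^2\le\bigl|w\cdot\nabla u+v\cdot\nabla w\bigr|_{L^2}|\Delta w|_{L^2}\le Cr\|w\|^{1/2}|\Delta w|_{L^2}^{3/2}.
\]
By Young's inequality, $\frac d{dt}\|w\|^2\le-\nu\lambda\|(I-P)w\|^2+Cr^4\nu^{-3}\|w\|^2$. This is the first inequality in \eqref{eq:flow} once $\lambda>Cr^4\nu^{-4}$. The second follows from
\[
\|P\dot w\|\le\nu\lambda\|w\|+C_\lambda\bigl|w\cdot\nabla u+v\cdot\nabla w\bigr|_{L^1}\le C\|w\| .
\]

\section{Lower bounds via moment growth}\label{sec:lower}
In all the examples of this section, $\Hs=\R^k\times\R$, $H(x,y)=x$ and $u_j\equiv0$, so $e_j=\m_j$. We fix $r_V>0$ with $\{V\le r_V\}\subset\B$ and consider times $j>j_0$. By Lemma~\ref{lem:spread}, every particle then lies within $C\eps$ of the ensemble mean.

\subsection{Fixed inflation}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
(a) Since $n<k$, we can choose a unit vector $\mathsf e\perp\ran Y_j$ as a measurable function of $Y_j$. The range of $HK_j$ lies in $\ran Y_j$, so $\mathsf e^THe_j=\mathsf e^TH(\widehat\mu_j-u_j)$. Given $\F_{j-1}$ and $G_j$, this is Gaussian with variance $a/N$. Therefore, for every system and every $j\ge1$,
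\begin{equation}\label{eq:floor}
\Prob\Bigl(\dist(He_j,\ran Y_j)\ge t\sqrt{a/N}\Bigr)\ge\Prob(\chi_1\ge t),\qquad t>0 .
\end{equation}
The distance is at most $\|e_j\|$, and $\E\chi_1=\sqrt{2/\pi}$.

(b) Take $\Psi(x,y)=(0,c_0x_1)$, which is in $\mathcal C$ for small $c_0>0$. Then $Y_j=\tau G_j$ is a square matrix, and $Z_j$ may be viewed as a row vector. Let $\Omega_j:=\{\sigma(Y_j)^2\ge\eps^2\|R\|\}$. By Lemma~\ref{lem:singular}, $\Prob(\Omega_j^c)\le C\theta^{-1/2}$.

On $\Omega_{j-1}$ we have $S_{j-1}\succeq2\eps^2R$, so $H\widehat C_{j-1}H^*\succeq\eps^2R/2$ by \eqref{eq:identities}. Theorem~\ref{th:main} gives $\Err_1\to0$ as $\eps\to0$. Thus, for small $\eps$ and large $j$, with probability at least $1/2$ the event $\Omega_{j-1}$ occurs and all the particles $u_{j-1}^{(i)}$ lie in $\B$. In that case
\[
|Z_j|^2=c_0^2\,(H\widehat C_{j-1}H^*)_{11}\ge c\eps^2 .
\]

Fix a unit vector $v\in\R^k$. We have $Y_j^{-T}v=\bigl(I+\eps^2(Y_jY_j^T)^{-1}R\bigr)S_j^{-1}Y_jv$, so $2\tau|S_j^{-1}Y_jv|\ge|G_j^{-T}v|$ on $\Omega_j$. The number $|G_j^{-T}v|^{-1}$ is the distance from $G_jv$ to $G_j(v^\perp)$, which has the law $\chi_1$. Hence
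\[
\Prob\bigl(2\tau|S_j^{-1}Y_jv|\ge t\bigr)\ge\frac ct-C\theta^{-1/2}\ge\frac c{2t}\qquad\text{for }1\le t\le c'\sqrt\theta .
\]
Integrating in $t$ gives $\tau\,\E|S_j^{-1}Y_jv|\ge c\log\theta$ for large $\theta$.

By \eqref{eq:identities} and \eqref{eq:error}, given $\F_{j-1}$, $G_j$ and $\eta_j$, the last coordinate of $e_j$ is Gaussian with standard deviation $\sqrt{a/N}\,|S_j^{-1}Y_jZ_j^T|$. Since $Z_j$ is independent of $G_j$, we conclude that $\E\|e_j\|\ge c\,\E|Z_j|\log\theta\ge c\,\eps\log(a/\eps^2)$.
\end{proof}

\subsection{Large inflation}
The following lemma turns the growth of a lower moment near the signal into a lower bound on $\Err_p$.

\begin{lemma}\label{lem:growth}
Let $0<q<p$, $\lambda>1$ and $r_1,C_1>0$. Let $h_j$ be adapted, with $0\le h_j\le C_1V^q(\m_j)$. Suppose that, for all large $j$,
\[
\E[h_j\mid\F_{j-1}]\ge\lambda h_{j-1}\quad\text{on }\{V(\m_{j-1})\le r_1\}.
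\]
Then $\Err_p^p\ge c\limsup_j\E h_j$, where $c>0$ depends only on $p,q,\lambda,r_1,C_1,M$.
\end{lemma}

\begin{proof}
We have $\lambda\E h_{j-1}\le\E h_j+\lambda C_1r_1^{q-p}\,\E V^p(\m_{j-1})$. The sequence $\E h_j$ is eventually bounded by \eqref{eq:apriori}. Take upper limits and rearrange.
\end{proof}

Let $z$ satisfy the constraints in \eqref{eq:gamma}. Let $f:[0,\infty)\to[0,r_V/\sqrt L]$ be $1$-Lipschitz with $f(0)=0$. Then
\begin{equation}\label{eq:radial}
\Psi(u)=f(V(u))\,z
\end{equation}
maps $\Hs$ into $\B$, fixes $0$ and belongs to $\mathcal C$. For this system,
\begin{equation}\label{eq:radialmean}
\m_j=\bar f_j\,(I-K_jH)z+\eps K_j\eta_j+\sqrt{a/N}\,(H^*-K_j)g_j,\qquad
\bar f_j:=\frac1N\sum_{i=1}^Nf\bigl(V(P_\B u_{j-1}^{(i)})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
If $\gamma_p<1$, Theorem~\ref{th:main} applies because $\Lambda_p\le\gamma_p$. Suppose that $\gamma_p\ge1$, so that $N\le k$. Use \eqref{eq:radial} with a maximizer $z$ of \eqref{eq:gamma} and $f(t)=\min\{t,2r_1\}$, where $2r_1=r_V/\sqrt L$. If $\eps$ is small and $V(\m_{j-1})\le r_1$, then every particle has $V\le2r_1$. By the convexity of $V$,
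\begin{equation}\label{eq:fbar}
V(\m_{j-1})\le\bar f_j\le V(\m_{j-1})+C\eps\qquad\text{on }\{V(\m_{j-1})\le r_1\}.
\end{equation}

\emph{The case $\gamma_p>1$.} By continuity there is $q\in(0,p)$ with $\E V^q((I-H^*\Pi H)z)>1$. For each $\ell>0$ we have the elementary inequality
\[
V^q(x+y)\ge(1-\ell)V^q(x)-C_\ell V^q(y).
\]
Together with $\omega(\theta)\to0$, it gives $\theta_1\ge1$ and $\lambda_1>1$ such that $\E[V^q((I-K_jH)z)\mid\F_{j-1}]\ge\lambda_1$ for $\theta\ge\theta_1$. Applying it again in \eqref{eq:radialmean}, we find $\lambda>1$ and $C_2$, independent of $a$ and $\eps$, with
\[
\E[V^q(\m_j)\mid\F_{j-1}]\ge\lambda V^q(\m_{j-1})-C_2a^{q/2}\qquad\text{on }\{V(\m_{j-1})\le r_1\}.
\]
Put $h_j:=\bigl(V^q(\m_j)-C_2a^{q/2}/(\lambda-1)\bigr)_+$. By Jensen's inequality, $h_j$ satisfies the hypothesis of Lemma~\ref{lem:growth}. By \eqref{eq:floor}, $\E h_j\ge ca^{q/2}$. Hence $\Err_p^p\ge ca^{q/2}\ge c\eps^q$. Taking $a$ proportional to $\eps^2$ shows that the conclusion of Theorem~\ref{th:main} fails.

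\emph{The case $\gamma_p=1$.} Suppose that $\Err_p\le\mathsf C\sqrt a$ whenever $a\ge\theta_0\eps^2$. Take $a=\eps\to0$, so that $\theta\to\infty$. There are a constant $C_3>0$ and times $j=j(\eps)>j_0$ such that $\E V^p(\m_{j+l})\le C_3a^{p/2}$ for all $l\ge0$. Along a subsequence, $V(\m_j)/\sqrt a$ converges in law to some $T_0$.

Fix an integer $m$. The events $\{V(\m_{j+l})\le r_1\}$, $0\le l\le m$, have probability tending to one. By \eqref{eq:radialmean}, \eqref{eq:fbar} and Lemma~\ref{lem:gain}, the vector $(V(\m_{j+l})/\sqrt a)_{l=0}^m$ therefore converges in law to the Markov chain
\[
T_l=V\Bigl((I-H^*\Pi_lH)\bigl(T_{l-1}z+N^{-1/2}H^*g_l\bigr)\Bigr),
\]
where the $\Pi_l$ and $g_l$ are independent of each other and of $T_0$. By Fatou's lemma, $\E T_l^p\le C_3$.

Write $\E[T_l^p\mid T_{l-1}=t]=t^p+\psi(t)$; the function $\psi$ is continuous. Given $t$ and $\Pi_l$, the quantity $T_l^p$ is a nonnegative convex function of $g_l$. It is unbounded because $\Pi_l\ne I_k$, so it is not affine. Jensen's inequality is thus strict, and $\gamma_p=1$ gives $\psi(t)>0$ for all $t\ge0$. Since $\Prob(T_l^p\le2C_3)\ge1/2$, we obtain
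\[
C_3\ge\E T_m^p\ge\sum_{l<m}\E\psi(T_l)\ge\frac m2\min_{t^p\le2C_3}\psi(t).
\]
This is false for large $m$.
\end{proof}

\subsection{Arbitrary inflation factor}
We now work in the isotropic case. After rescaling $\eps$ and $\theta$ we may assume $R=I_k$. We fix $\theta>0$, and constants may now depend on it. The idea is to make $f$ in \eqref{eq:radial} a staircase. On a flat step all the particles receive the same forecast, so the ensemble learns nothing about the direction of its error.

Choose $z$ with $V^2(z)=L$ and $\|(I-P)z\|^2=\alpha$, and put $\mathsf e=Hz/|Hz|$. If $D_j=0$, then $V((I-K_jH)z)$ is a function $\zeta_j$ of $G_j$ alone. It is a copy of
\[
\zeta:=\bigl(\alpha+(L-\alpha)W\bigr)^{1/2},\qquad W:=\bigl|(I+\tfrac\theta nGG^T)^{-1}\mathsf e\bigr|^2 .
\]

\begin{lemma}\label{lem:stairs}
Suppose that $\lambda>1$ and $0<b_-<b_+$ satisfy
\[
\lambda(\lambda-1)\le\lambda b_--b_+,\qquad \lambda^p\,\Prob(b_-<\zeta<b_+)>1 .
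\]
Then $(N,\theta)$ is not admissible.
\end{lemma}

\begin{proof}
Put $t_0=r_V/\max\{b_+,\sqrt L\}$, $t_l=\lambda^{-l}t_0$ and $J_l=[b_-t_l,b_+t_l]$. Define $f=t_{l-1}$ on $J_l$ for $l\ge1$. Let $f$ be affine on the gaps, equal to $t_0$ to the right of $J_1$, and zero at $0$. The gap between $J_{l+1}$ and $J_l$ has length $(\lambda b_--b_+)t_{l+1}$, and $f$ rises across it by $\lambda(\lambda-1)t_{l+1}$. So $f$ is $1$-Lipschitz, and \eqref{eq:radial} defines a system in $\mathcal C$. Suppose that it has $\Err_p=O(\eps)$.

Let $E_{j,l}$ be the event that $V(u_j^{(i)})\in J_l$ for all $i$. Choose $\ell>0$ and $\pi_0>\lambda^{-p}$ with $\Prob(b_-+\ell<\zeta<b_+-\ell)>\pi_0$. For a large constant $A$ and small $\eps$, define $m$ by $A\eps\le t_m<\lambda A\eps$.

\emph{Climbing one step.} Let $1\le l\le m$. On $E_{j-1,l}$, all particles lie in $\B$ and are mapped to $t_{l-1}z$. Thus $D_j=0$, and by \eqref{eq:radialmean},
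\[
\bigl|V(u_j^{(i)})-t_{l-1}\zeta_j\bigr|\le C\eps\,(1+|g_j|+|\eta_j|)\qquad\text{for all }i.
\]
By Markov's inequality, the right-hand side exceeds $\ell t_{l-1}$ with probability at most $C/(\ell A)$. For large $A$ it follows that $\Prob(E_{j,l-1}\mid\F_{j-1})\ge\pi_0$ on $E_{j-1,l}$.

\emph{Reaching the first step.} As $\Err_p=O(\eps)$, there is $C_4$ such that, for all large $j$, the event
\[
\{V(\m_{j-1})\le C_4\eps,\ |\eta_j|\le C_4,\ \|G_j\|\le C_4\}
\]
has probability at least $1/2$. It is independent of $g_j$. On this event $\bar f_j\le C\eps$, so each $V(u_j^{(i)})$ is within $C\eps$ of $Q(g_j)$, where $Q(g):=\sqrt{a/N}\,V((H^*-K_j)g)$. For large $A$, this discrepancy is at most $\ell t_m$. Moreover $H(H^*-K_j)=\eps^2S_j^{-1}$ and $\|S_j\|\le C\eps^2$, so
\[
c\eps|g|\le Q(g)\le C\eps|g| .
\]
Given the direction of $g_j$, the values of $|g_j|$ for which $Q(g_j)/t_m\in(b_-+\ell,b_+-\ell)$ form an interval. Its length is bounded below, and it lies in a fixed compact subset of $(0,\infty)$. Hence $\Prob(E_{j,m})\ge c$, with $c$ independent of $\eps$.

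Combining the two steps gives $\Prob(E_{j+m,0})\ge c\pi_0^m$ for all large $j$. On this event $V(\m_{j+m})\ge b_-t_0/2\ge c\lambda^m\eps$. Therefore $(\Err_p/\eps)^p\ge c(\pi_0\lambda^p)^m$. As $\eps\to0$ we have $m\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tuned}]
Given $b\ge b_0>1$, set
\begin{equation}\label{eq:choice}
\lambda=\frac{1+b_0}2,\qquad b_\pm=b\pm\frac{(\lambda-1)^2}{\lambda+1}.
\end{equation}
Then $\lambda b_--b_+=(\lambda-1)b-(\lambda-1)^2\ge\lambda(\lambda-1)$, which is the first condition of Lemma~\ref{lem:stairs}.

(c) As $\theta\to0$, we have $\zeta\to\sqrt L$ almost surely. Apply Lemma~\ref{lem:stairs} with \eqref{eq:choice} and $b=b_0=\sqrt L$.

(a) If $n/k\to\rho\in(\rho_*,1)$, then $B\to1-\rho$ in probability. By \eqref{eq:beta}, $\gamma_p^2\to\alpha+(L-\alpha)(1-\rho)<1$. Hence $\limsup_kN_p^*/k\le\rho_*$.

Conversely, fix $0<\rho<\rho_*$, and let $n\le\rho k$ and $\theta>0$ be arbitrary. The matrix $\Gamma=(I+\frac\theta nGG^T)^{-2}$ satisfies $0\preceq\Gamma\preceq I$ and $\Tr\Gamma\ge k-n$, and its law is invariant under orthogonal conjugation. So $W$ has the law of $v^T\Gamma v$, with $v$ uniform on the unit sphere and independent of $\Gamma$. Given $\Gamma$, this has mean $\Tr\Gamma/k$ and variance at most $2/k$. By eigenvalue interlacing, deleting a column of $G$ increases $\Tr\Gamma$ by an amount in $[0,1]$. The Efron--Stein inequality then gives $\Var(\Tr\Gamma)\le n$. Thus
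\[
\E W\ge1-\rho,\qquad \Var W\le3/k .
\]
Use \eqref{eq:choice} with $b^2=\E\zeta^2$ and $b_0^2=\alpha+(L-\alpha)(1-\rho)>1$. Since $|\zeta-b|\le|\zeta^2-b^2|$, Chebyshev's inequality gives
\[
\Prob(b_-<\zeta<b_+)\ge1-\frac{3L^2(\lambda+1)^2}{k(\lambda-1)^4}.
\]
This exceeds $\lambda^{-p}$ for all $k$ beyond a bound that depends on neither $n$ nor $\theta$. By Lemma~\ref{lem:stairs}, $\liminf_kN_p^*/k\ge\rho$.

(b) The upper bound follows from \eqref{eq:beta} and Theorem~\ref{th:main}. For the lower bound, suppose that $n<k(L-1)/L$, that is, $L\,\E B>1$. Choose $q\in(1,2)$ with $\lambda:=L^{q/2}\E B^{q/2}>1$. Let $\Psi(x,y)=(\sqrt L\,\mathsf p(x),0)$, where $\mathsf p$ is the Euclidean projection onto the ball of radius $r/\sqrt L$. This system is in $\mathcal C$. Put
\[
d_j:=\dist(H\m_j,\ran Y_j)=\dist(H\widehat\mu_j,\ran Y_j).
\]
If $r_1$ and $\eps$ are small and $V(\m_{j-1})\le r_1$, then $\Psi\circ P_\B$ acts linearly on the particles. In that case
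\[
H\widehat\mu_j=\sqrt L\,H\m_{j-1}+\sqrt{a/N}\,g_j,\qquad \ran HD_j=\ran H\widehat C_{j-1}H^*\subset\ran Y_{j-1}.
\]
Work on this event, conditionally on $\F_{j-1}$. Write $H\m_{j-1}=d_{j-1}v+v'$, with $v'\in\ran Y_{j-1}$ and $v$ a unit vector orthogonal to $\ran Y_{j-1}$. The reflection in $v^\perp$ preserves the law of $Y_j=HD_j+\tau G_j$. So the distances from $d_{j-1}v+v'$ and from $d_{j-1}v-v'$ to $\ran Y_j$ have the same law. Using convexity, first to remove $g_j$ and then to remove $v'$, we get
\[
\E[d_j^q\mid\F_{j-1}]\ge L^{q/2}d_{j-1}^q\,\E\bigl[\dist(v,\ran Y_j)^q\mid\F_{j-1}\bigr].
\]

We claim that $\dist(v,\ran Y_j)^2$ stochastically dominates $B$. The row $v^TY_j$ equals $\tau g^T$, where $g\in\R^n$ is standard Gaussian and independent of $Y':=(I-vv^T)Y_j$. Condition on $g$, and rotate $\R^n$ so that $g$ lies on the first axis. Then
\[
\dist(v,\ran Y_j)^2=\frac{\ell^2}{\ell^2+\tau^2|g|^2},
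\]
where $\ell$ is the distance from the first column of $Y'$ to the span of its other columns. These columns lie in $v^\perp$, which has dimension $k-1$. As in Lemma~\ref{lem:singular}, $\ell/\tau$ stochastically dominates $\chi_{k-n}$, conditionally on $g$. This proves the claim, because $B$ has the law of $\chi_{k-n}^2/(\chi_{k-n}^2+\chi_n^2)$ with independent $\chi$ variables.

Lemma~\ref{lem:growth} now applies to $h_j=d_j^q$ with $p=2$, and \eqref{eq:floor} gives $\Err_2^2\ge ca^{q/2}=c\,\theta^{q/2}\eps^q$. Since $q<2$, no $\theta>0$ is admissible. Finally, if $L>k$ then $k(L-1)/L>k-1$, while $\lfloor k\rho_*\rfloor+1\le k$ always holds.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Under the assumptions of \cite{SW}, the square-root ensemble Kalman filter with fixed random inflation is guaranteed to have expected error $O(\eps)$ exactly when $N\ge k+2$. When the inflation is a large multiple of the noise variance, the requirement drops to $\gamma_p<1$. In mean square and in the isotropic case, this reads $N-1>k(L-1)/(L-\alpha)$. Individual systems can need far fewer particles than the worst case, and two suffice for the standard dissipative examples if they are observed often enough.

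Several questions remain. Theorem~\ref{th:tuned} identifies $N_p^*$ to leading order in $k$, but we have not shown that, at each fixed $k$, a moderate value of $\theta$ can never improve on the threshold $\gamma_p<1$. Our constants are not optimized in $k$, and for $N\le k$ the proof gives no explicit value of $\theta_0$. Like \cite{SW}, we project the particles onto the absorbing ball, and it would be useful to know when this step can be omitted. Finally, our counterexamples are designed to be worst cases, and they do not determine the minimal ensemble size for a given physical model at a given observation frequency.

\end{document}
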